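# Equilibrium Commodity Prices from a Max–Min Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouel, Ma and Stachurski (2024) show that the competitive storage model with stochastic discounting has a unique equilibrium pricing rule when the long-run bond yield plus the depreciation rate is positive. Much of their proof is spent on an implicitly defined price operator. We observe that this operator has an explicit max–min form. This gives a short proof of their theorem, for bounded and unbounded demand at once, using only elementary analysis and Banach's fixed point theorem. We also replace their sufficient condition for strict monotonicity of prices with a necessary and sufficient one, and show by example that their condition cannot be applied one state at a time.

## 1. Introduction

The price of a storable commodity depends on the cost of carrying it forward, and hence on interest rates. Real rates fluctuate and can stay negative for years, whereas the classical theory of competitive storage (Deaton and Laroque, 1992) holds them fixed. Gouel, Ma and Stachurski (2024), henceforth GMS, remove this restriction. Their main theorem gives existence, uniqueness and the shape of the equilibrium pricing rule under a condition on long-run yields.

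The length of their argument has two sources. First, the price operator need not contract in the supremum metric, so they study its iterates. Second, each value of the operator is the root of an equation containing a price cap, a stock-out constraint and an endogenous disposal threshold. Continuity, monotonicity and discounting must all be extracted from that equation. The proof passes through six lemmas, two propositions and an auxiliary theorem. It draws on a local spectral radius formula, a generalized Fatou lemma, a theorem on parametric continuity of fixed points, and Blackwell's conditions.

In this paper, we write the operator down explicitly. Suppose that supply is $x$, that consumers bid $p(c)$ for a marginal unit when they receive $c$, and that speculators bid $g(x-c)$ when they hold the rest. The highest price at which the two groups absorb this allocation is the lower of the two bids. Allowing also for no storage and for free disposal, the market price is

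$$\max\Big\{0,\ p(x),\ \sup_c\ \min\{p(c),\,g(x-c)\}\Big\}.$$

No unknown price, inverse function or threshold appears here. A uniform change of size $\varepsilon$ in $g$ moves the expression by at most $\varepsilon$, and this one fact gives both continuity of the updated price and, in a weighted metric, one-step contractivity. Three short lemmas then yield existence, uniqueness and convergence of successive approximations.

We recover Theorem 2.1 of GMS together with its extension to unbounded demand and their Theorem A.1, subject to one necessary clarification. Their strict monotonicity claim leaves the state in its hypothesis unquantified. When the hypothesis is imposed in every state, we prove a stronger claim. When it is imposed in a single state, the claim is true for unbounded demand and false for bounded demand.

Among earlier simplifications, the closest is Toda (2021), who uses Perov's contraction principle to avoid working with iterates under stochastic discounting. Peng, Stachurski and Yeh (2026) develop a general theory along these lines. Such results address the first difficulty above but leave the second. For instance, Toda's application to optimal savings imports the existence, monotonicity and discounting properties of its implicit operator from separate lemmas in earlier papers. Ekeland, Jaeck, Lautier and Villeneuve (2019) give another existence proof, for a different model with futures trading.

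On the technical side, our ingredients are known. Up to a change of sign, the sup–min operation is the level sum studied by Seeger and Volle (1995). Weighted supremum norms are classical in dynamic programming (Wessels, 1977; see also Lemma 3.6 of Peng et al., 2026). The candidate space is that of GMS, who build on Ma, Stachurski and Toda (2020). The idea of following a flat piece of the pricing rule into the next period is also in GMS. Our contribution is to recognize the storage operator as a level sum and to build the proof on that formula. We know of no earlier use of it for this model.

Section 2 states the model and the theorem, and Section 3 concludes. Appendix A contains the whole proof. Appendix B, which the proof does not use, identifies our operator with that of GMS and gives the counterexample.

## 2. Equilibrium Prices

The setting is that of GMS, in the generality of their Appendix A. We write $\vee$ for maximum and $\wedge$ for minimum. "Increasing" and "decreasing" are meant weakly.

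### 2.1. The Model

Stocks depreciate at rate $\delta\ge0$ and cost $k\ge0$ per unit to store. If inventory is $I_t$ and next period's output is $Y_{t+1}$, then next period's supply is $e^{-\delta}I_t+Y_{t+1}$.

Inverse demand $p\colon\mathsf X\to\mathbb R$ is continuous and strictly decreasing. For some $b\in\mathbb R$, either $\mathsf X=[b,\infty)$, or $\mathsf X=(b,\infty)$ and $p(b):=\lim_{x\downarrow b}p(x)=\infty$. Let $p_0:=p\vee0$, and set $p^{-1}(\xi):=\infty$ if $\xi$ lies below the range of $p$.

The discount factor and output are

$$M_t=m(Z_t,\varepsilon_t)\ge0\quad\text{and}\quad Y_t=y(Z_t,\eta_t)\ge b .$$

Here $m$ and $y$ are Borel, $\{Z_t\}$ is an irreducible Markov chain on a finite set $\mathsf Z$, and the IID sequences $\{\varepsilon_t\}$ and $\{\eta_t\}$ are independent of each other and of the chain. Hats mark next-period values, and $\mathbb E_z$ conditions on the current state $z$. The standing conditions are

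$$\mathbb E_z\hat M<\infty,\qquad \mathbb E_z\,p_0(\hat Y)<\infty,\qquad e^{-\delta}\,\mathbb E_z\hat M p(\hat Y)>k\qquad(z\in\mathsf Z).\tag{1}$$

The first is implicit in GMS, whose discount matrix has these row sums, and the other two are stated there. Conditions (1) imply that $p(b)>0$ and that $\hat Y\in\mathsf X$ almost surely. Since $\hat M$ and $\hat Y$ are independent given $\hat Z$, they also imply $\mathbb E_z\hat Mp_0(\hat Y)<\infty$.

### 2.2. Discounting

Let $q_n:=\mathbb E\,M_1\cdots M_n$, with $Z_0$ drawn from the stationary distribution $\pi$. The long-run yield is $\kappa(M):=\lim_{n\to\infty}(-\ln q_n)/n$.

**Assumption 2.1.** $\kappa(M)+\delta>0$.

### 2.3. Equilibrium

Let $\mathscr C$ be the set of continuous functions $f\colon\mathsf X\times\mathsf Z\to\mathbb R$ that are decreasing in $x$ and for which $f-p_0$ is nonnegative and bounded. When $p(b)<\infty$, this is the space in Theorem 2.1 of GMS.

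If next period's prices follow $f\in\mathscr C$, then speculators who hold $i\ge0$ units bid

$$g_f(i,z):=e^{-\delta}\,\mathbb E_z\hat M f(e^{-\delta}i+\hat Y,\hat Z)-k .$$

For $i<0$ we put $g_f(i,z):=g_f(0,z)$. When $f\le p(b)$, the disposal threshold and the storage rule implied by $f$ are

$$x_f(z):=\inf\{x\in\mathsf X:f(x,z)=0\},\qquad i_f(x,z):=\big(x\wedge x_f(z)\big)-p^{-1}[f(x,z)],$$

where $\inf\emptyset=\infty$. Such an $f$ is an *equilibrium pricing rule* if the arbitrage condition holds from every initial state, that is,

$$f(x,z)=\big[g_f(i_f(x,z),z)\vee p(x)\big]\wedge p(b)\qquad\text{for all }(x,z).\tag{2}$$

We solve (2) by means of the operator

$$Tf(x,z):=p_0(x)\ \vee\ \sup_{c\in\mathsf X}\big\{p(c)\wedge g_f(x-c,z)\big\}.\tag{3}$$

**Theorem 2.1 (Existence, Uniqueness and Shape of the Pricing Rule).** *Under Assumption 2.1, $\mathscr C$ contains exactly one equilibrium pricing rule $f^*$. The operator $T$ maps $\mathscr C$ into itself, some iterate of $T$ is a contraction in the supremum metric, and $T^nf\to f^*$ uniformly for each $f\in\mathscr C$. Moreover, with $x^*:=x_{f^*}$ and $\bar p(z):=g_{f^*}(0,z)\wedge p(b)$,*

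*(i) $f^*(x,z)=p(x)\iff x\le p^{-1}[\bar p(z)]$;*

*(ii) $f^*(x,z)>p_0(x)\iff p^{-1}[\bar p(z)]<x<x^*(z)$;*

*(iii) $f^*(x,z)=0\iff x\ge x^*(z)$;*

*(iv) all the functions $f^*(\cdot,z)$ are strictly decreasing where they are positive if and only if*

$$g_{f^*}(0,z)\le p(b)\quad\text{for all }z\in\mathsf Z.\tag{4}$$

*Condition (4) holds if $p(b)=\infty$, and also if $e^{-\delta}\mathbb E_z\hat M\le1$ for all $z$.*

Claims (i)–(iii) describe the regions of stock-out, storage and disposal. Condition (4) says that speculators never bid more than the price cap. GMS assert strict monotonicity under the hypothesis $e^{-\delta}\mathbb E_z\hat M<1$. Imposed at all $z$, this is covered by (iv). Example B.1 shows that imposing it only at the current state is not enough.

## 3. Conclusion

The storage operator is a supremum of minima of two bids. In that form, it inherits continuity and contractivity directly from the speculators' bid, and the disposal threshold plays no part in constructing the fixed point. The weight that produces the contraction also shows that a binding price cap is the only possible cause of flat pieces at positive prices.

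## Appendix A. Proof of Section 2 Results

We begin with two observations. First, let

$$w(z):=\sum_{n\ge0}e^{-\delta n}\,\mathbb E_z\,M_1\cdots M_n\ \ge1,$$

the price of a perpetuity whose coupon decays at rate $\delta$. By Assumption 2.1 and the root test, $\sum_z\pi(z)w(z)=\sum_ne^{-\delta n}q_n<\infty$. Irreducibility gives $\pi(z)>0$ for all $z$, so $w$ is finite. By the Markov property,

$$e^{-\delta}\,\mathbb E_z\hat Mw(\hat Z)=w(z)-1\le\theta w(z),\qquad\text{where }\theta:=1-\frac1{\max w}<1.\tag{A.1}$$

We give $\mathscr C$ the metric $d(f,h):=\sup_{x,z}|f(x,z)-h(x,z)|/w(z)$, which is equivalent to the supremum metric. It is complete, because $\mathscr C-p_0$ is a nonempty closed subset of the bounded continuous functions.

Second, fix $f\in\mathscr C$ and $z$. By (1), we have $0<g_f(0,z)<\infty$. The function $g_f(\cdot,z)$ is decreasing, takes values in $[-k,g_f(0,z)]$, and is continuous by dominated convergence. Being bounded, monotone and continuous, it is uniformly continuous on $\mathbb R$.

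**Lemma A.1.** *$T$ maps $\mathscr C$ into itself, and $d(Tf,Th)\le\theta\,d(f,h)$ for all $f,h\in\mathscr C$.*

*Proof.* From (3), $Tf$ is decreasing in $x$ and $p_0(x)\le Tf(x,z)\le p_0(x)+g_f(0,z)$. Maxima, minima and suprema do not increase uniform distances, so

$$|Tf(x,z)-Th(x',z)|\le|p_0(x)-p_0(x')|+\sup_{c\in\mathsf X}|g_f(x-c,z)-g_h(x'-c,z)| .$$

Taking $h=f$ shows that $Tf$ is continuous, so $Tf\in\mathscr C$. Taking $x'=x$ and using (A.1) gives

$$|Tf(x,z)-Th(x,z)|\le d(f,h)\,e^{-\delta}\,\mathbb E_z\hat Mw(\hat Z)\le\theta\,d(f,h)\,w(z).\qquad\square$$

In the next two lemmas we fix $f\in\mathscr C$, argue for each $z$ separately, and drop $z$ from the notation. Put

$$\psi_x(c):=\big[g_f(x-c)\vee p(x)\big]\wedge p(b).$$

**Lemma A.2.** *For each $x\in\mathsf X$, the equation $p(c)=\psi_x(c)$ has exactly one solution $c_x\in\mathsf X$. It satisfies $c_x\le x$ and $Tf(x)=p_0(c_x)$.*

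*Proof.* The function $\psi_x$ is continuous, increasing and bounded, with $p(x)\le\psi_x\le p(b)$. As $c$ runs from $b$ to $x$, the strictly decreasing function $p$ falls continuously from $p(b)$ to $p(x)$. Hence the two functions meet exactly once, at some $c_x\le x$.

We have $\psi_x\le p(c_x)$ to the left of $c_x$ and $p\le p(c_x)$ to its right. Therefore

$$p(c_x)=\sup_c\{p(c)\wedge\psi_x(c)\}=p(x)\vee\sup_c\{p(c)\wedge g_f(x-c)\},$$

where the second equality distributes $\wedge$ over $\vee$. Now take positive parts. $\square$

**Lemma A.3.** *A function $f\in\mathscr C$ is an equilibrium pricing rule if and only if $Tf=f$.*

*Proof.* Both properties entail $f\le p(b)$, so assume this, and write $a:=x_f$.

Let $x<a$, so that $f(x)>0$, and put $c:=p^{-1}[f(x)]$. Equation (2) at $x$ reads $p(c)=\psi_x(c)$. By Lemma A.2 and the positivity of $f(x)$,

$$\text{(2) holds at }x\iff f(x)=p(c_x)\iff f(x)=Tf(x).$$

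It remains to show that, when $a<\infty$, each of the two identities extends from $\{x<a\}$ to $[a,\infty)$, where $f=0$. Note that $a>b$, because $f\ge p>0$ near $b$.

If $Tf=f$ below $a$, then $Tf(a)=0$ by continuity. Since $Tf$ is decreasing and nonnegative, it vanishes on $[a,\infty)$.

If (2) holds below $a$, then letting $x\uparrow a$ gives $g_f(j)\vee p(a)=0$, where $j:=a-p^{-1}(0)\ge0$. Since $g_f(0)>0$, we must have $j>0$. Thus $p(a)<0$ and $g_f(j)=0$. For $x\ge a$ we have $i_f(x)=j$ and $p(x)<0$, so both sides of (2) vanish. $\square$

*Proof of Theorem 2.1.* By Lemma A.1 and Banach's theorem, $T$ has a unique fixed point $f^*\in\mathscr C$, and $T^nf\to f^*$ for all $f\in\mathscr C$. In the supremum metric, $T^n$ has Lipschitz constant at most $\theta^n\max w$, which is below one for large $n$. By Lemma A.3, $f^*$ is the unique equilibrium pricing rule in $\mathscr C$. From now on $f=f^*$ and $g:=g_{f^*}$.

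*Claims (i)–(iii).* Fix $(x,z)$. Since $\psi_x(x)=\bar p(z)\vee p(x)$, we have $c_x=x$ exactly when $p(x)\ge\bar p(z)$, that is, when $x\le p^{-1}[\bar p(z)]$. In that case $p(x)\ge\bar p(z)>0$, and Lemma A.2 gives $f^*(x,z)=p(x)$. Otherwise $c_x<x$, and $f^*(x,z)\ge p(c_x)>p(x)$. This proves (i). Claim (iii) holds because $f^*(\cdot,z)$ is continuous, decreasing and nonnegative. Since $f^*\ge p_0$, claim (ii) is the complement of the other two cases.

*Claim (iv).* Condition (4) is trivial if $p(b)=\infty$. If $p(b)<\infty$ and $e^{-\delta}\mathbb E_z\hat M\le1$ for all $z$, it follows from $f^*\le p(b)$.

If (4) fails at $z$, then $b\in\mathsf X$ and $g(x-b,z)>p(b)$ for $x$ near $b$. Taking $c=b$ in (3) shows that $f^*(x,z)=p(b)>0$ for all such $x$, so strict monotonicity fails.

Now suppose that (4) holds, so that the cap $p(b)$ can be dropped from (2). Call $(x,z)$ *flat* if $f^*(x',z)=f^*(x,z)$ for some $x'>x$. Let $H$ be the supremum of $f^*(x,z)/w(z)$ over flat points, with $H=0$ if there are none. We must show that $H=0$.

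Suppose $x<x'$ and $f^*(x,z)=f^*(x',z)=\xi>0$. Put $i:=x-p^{-1}(\xi)$ and $i':=x'-p^{-1}(\xi)$, so that $0\le i<i'$. By (2),

$$\xi=g(i,z)\vee p(x)=g(i',z)\vee p(x').$$

As $p(x')<p(x)\le\xi$, this gives $\xi=g(i',z)\le g(i,z)\le\xi$. In particular $\xi\le g(0,z)$, so $H$ is finite.

The equality $g(i,z)=g(i',z)$ says that the nonnegative random variable

$$\hat M\big[f^*(e^{-\delta}i+\hat Y,\hat Z)-f^*(e^{-\delta}i'+\hat Y,\hat Z)\big]$$

has mean zero. Hence $(e^{-\delta}i+\hat Y,\hat Z)$ is flat almost surely on $\{\hat M>0\}$. By (A.1),

$$\xi=g(i,z)\le H\,e^{-\delta}\,\mathbb E_z\hat Mw(\hat Z)\le\theta H\,w(z).$$

Thus $H\le\theta H$, and $H=0$. $\square$

## Appendix B. Comparison with the Original Statements

### B.1. The Price Operator

Fix $f\in\mathscr C$ and suppress $z$. Let $c^0:=p^{-1}(0)$, and let $s$ be the smallest $x\ge c^0$ with $g_f(x-c^0)=0$, or $s=\infty$ if there is none. GMS define the updated price at $x$ as the solution $\xi\ge p_0(x)$ of

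$$\xi=\big[g_f\big((x\wedge s)-p^{-1}(\xi)\big)\vee p(x)\big]\wedge p(b).\tag{B.1}$$

The next result shows that their operator is (3), so Theorem 2.1 above includes their Theorem A.1.

**Proposition B.1.** *The unique solution of (B.1) is $\xi=Tf(x)$.*

*Proof.* The right side of (B.1) is decreasing in $\xi$, so there is at most one solution.

Let $x\le s$. We claim that $p(c_x)\ge0$. This is clear if $p(x)\ge0$. Otherwise $c^0<x\le s$, so $g_f(x-c^0)\ge0$. Then $\psi_x(c^0)\ge0=p(c^0)$, which forces $c_x\le c^0$ and proves the claim. Hence $Tf(x)=p(c_x)$, and this solves (B.1) by the definition of $c_x$.

Let $x>s$. Then $g_f(s-c^0)=0$ and $p(x)<p(s)\le0$, so $\xi=0$ solves (B.1). The same facts give $c_s=c^0$, and so $0\le Tf(x)\le Tf(s)=0$. $\square$

### B.2. Strict Monotonicity in a Single State

**Example B.1.** Let $p(x)=4-x$, $b=\delta=k=0$ and $Y_t\equiv0$. Let $Z_t$ alternate between states 1 and 2, with $\hat M=2$ when the current state is 1 and $\hat M=1/4$ when it is 2. Conditions (1) hold, and $\kappa(M)=\frac12\ln2>0$.

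For $0\le x\le2$ we have $g_{f^*}(x,1)=2f^*(x,2)\ge2(4-x)\ge4$. Taking $c=0$ in (3) gives $f^*(x,1)=4$ on $[0,2]$. Hence $g_{f^*}(i,2)=f^*(i,1)/4=1$ for $0\le i\le2$, and $g_{f^*}(\cdot,2)\le1$ everywhere.

For $3\le x\le5$ and $z=2$, the supremum in (3) therefore equals 1 and is attained at $c=3$, while $p_0(x)\le1$. Thus

$$f^*(x,2)=1\ \text{ for all }x\in[3,5],\qquad\text{although}\qquad e^{-\delta}\,\mathbb E_2\hat M=\tfrac14<1 .$$

The step of the proof in GMS that fails here is the inequality $B'(\hat Z)\le B$, which compares the levels of flat pieces in different states. In the example these levels are 4 and 1.

**Remark B.1.** GMS use their claim (iv) to show, in their Proposition 2.1(iv), that storage is strictly increasing on the region in (ii). That conclusion survives and needs no one-period restriction. On this region, (2) shows that $i=i_{f^*}(x,z)$ satisfies

$$x=i+p^{-1}\big[g_{f^*}(i,z)\wedge p(b)\big].$$

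The right side is an increasing function of $i$, so a larger $x$ requires a strictly larger $i$.
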